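# Hecke relations for cuspidal character sheaves on graded Lie algebras, and the classification for spin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary cyclically graded semisimple Lie algebra, we show that the local systems underlying cuspidal character sheaves are cut out by Hecke relations. The multiplicity of each root of a relation is one plus the rank of a Lusztig–Yun block. No hypothesis on stability, supports or b-functions is needed. As an application we list the cuspidal character sheaves for type I gradings of spin groups, a case left open by Vilonen and Xue.

## 1. Introduction

Let $G$ be a connected semisimple complex group and $\theta$ an automorphism with $\theta^m=1$. Put $\zeta=e^{2\pi i/m}$, $\mathfrak g=\bigoplus_{i\in\mathbb Z/m}\mathfrak g_i$ and $G_0=(G^\theta)^\circ$, and identify $\mathfrak g_1^*=\mathfrak g_{-1}$.

A $G_0$-equivariant perverse sheaf on $\mathfrak g_{\pm1}$ is *orbital* if it has nilpotent support. It is *anti-orbital* if it is the Fourier transform of an orbital sheaf, and *bi-orbital* if it is both. Character sheaves are the simple anti-orbital sheaves. Such a sheaf is *cuspidal* if it is not a shifted summand of a complex induced from a proper $\theta$-stable parabolic.

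### 1.1 Known results

Vilonen and Xue [VX2] list the cuspidal character sheaves for the type I gradings of $SL_N$ (outer), $SO_N$ and $Sp_{2n}$. These sheaves have full support and are indexed by simple modules of Hecke algebras. The proof adapts the reduction to rank one of [GVX]. It then reads the Hecke relations off b-functions, under a hypothesis on their zeros. Spin groups and exceptional groups are deferred.

Explicit lists are also known for stable gradings of classical groups, including spin groups [VX1], for involutions of spin groups [X1], for inner gradings of $SL_N$ [X2], and for stable exceptional gradings [X3].

In general, Liu, Tsai, Vilonen and Xue [LTVX] prove that all cuspidal character sheaves come from nearby cycles. Liu, Vilonen and Xue [LVX] determine which gradings have cuspidal character sheaves, and find their supports. These two papers reduce the classification to the computation of certain local systems, which is the problem treated here.

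### 1.2 Set-up

Let $x=s+e\in\mathfrak g_1$ (Jordan decomposition) be *distinguished*, meaning that $Z_{G_0}(x)^\circ$ is unipotent. Put $M=Z_G(s)$, $\mathfrak m'=[\mathfrak m,\mathfrak m]$ and $\mathfrak c=Z(\mathfrak m)_1$. The set $\mathfrak c^\circ=\{y\in\mathfrak c: Z_G(y)=M\}$ is a hyperplane complement.

Let $K$ be an algebraic group with identity component $G_0$, acting on $\mathfrak g$ by graded automorphisms extending the adjoint action. Assume $Z_K(y)=Z_K(\mathfrak c)$ for all $y\in\mathfrak c^\circ$. This always holds for $K=G_0$. Put
$$S=K(\mathfrak c^\circ+e),\quad A=\pi_0Z_K(x),\quad \Gamma=\pi_0\{g\in K: g\mathfrak c=\mathfrak c,\ ge=e\},\quad W=\Gamma/A .$$
Equivariant local systems on $S$ are the finite-dimensional representations of
$$\widetilde B=\Gamma\times_W\pi_1(\mathfrak c^\circ/W).$$

Call $\chi\in\operatorname{Irr}A$ *cuspidal* if $\mathrm{IC}(Z_K(s)e,\chi)$ is a sum of bi-orbital cuspidal sheaves on $\mathfrak m'_1$. For $K=G_0$ this says that $(G_0x,\chi)$ is a nil-supercuspidal datum in the sense of [LTVX]. A representation $E$ of $\widetilde B$ has *cuspidal type* if all constituents of $E|_A$ are cuspidal. It is *admissible* if moreover $\mathrm{IC}(S,E)$ is anti-orbital. By [LTVX], the cuspidal character sheaves are the $\mathrm{IC}(S,E)$ with $K=G_0$, $x$ varying, and $E$ irreducible and admissible.

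Let $H$ be a hyperplane in $\mathfrak c\setminus\mathfrak c^\circ$. The derived algebra of $Z_{\mathfrak g}(H)$, with the group $Z_K(H)$, gives data $S_H,W_H,\widetilde B_H$ of the same kind. Here $A$ is unchanged and $\mathfrak c$ is replaced by a line. A path to a general point near $H$ gives a map $\widetilde B_H\to\widetilde B$.

Suppose $\dim\mathfrak c=1$, and let $\widetilde B_\chi$ and $W_\chi$ be the stabilisers of $\chi$. Then $\widetilde B_\chi/A$ is infinite cyclic; let $T$ be its positive generator. Extend $\chi$ to $\widetilde B_\chi$. The functor $E\mapsto E(\chi)=\operatorname{Hom}_A(\chi,E)$ identifies representations lying over the orbit $W\chi$ with finite-dimensional $\mathbb C[T^{\pm1}]$-modules. Let $E_\lambda$ be the irreducible one with $T=\lambda$.

Finally, for a character sheaf $F$, let $k(F)$ be the rank of the Lusztig–Yun block of its Fourier transform (see (F3) below).

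### 1.3 New results

**Theorem A.** Let $(G,\theta)$ be arbitrary.

1. Suppose $\dim\mathfrak c=1$ and $\chi$ is cuspidal. A representation $E$ lying over $W\chi$ is admissible if and only if $R_\chi(T)=0$ on $E(\chi)$, where
$$R_\chi(T)=\prod_{\lambda:\ E_\lambda\text{ admissible}}(T-\lambda)^{k_\lambda+1}.$$
Here $k_\lambda=k(F)$ for any simple $G_0$-constituent $F$ of $\mathrm{IC}(S,E_\lambda)$. Moreover $\deg R_\chi=|W_\chi|$.
2. For any $\dim\mathfrak c$, a representation of cuspidal type is admissible if and only if its restriction to every $\widetilde B_H$ is admissible.

The exponents come from the next theorem. On a monodromic sheaf, let $\nu$ be the logarithm of the unipotent part of the monodromy of the scaling action.

**Theorem B.** Let $F$ be a cuspidal character sheaf and $k=k(F)$. On the projective cover of $F$ in the category of anti-orbital sheaves, $\nu^k\ne0$ and $\nu^{k+1}=0$.

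For example, the factor $(T-1)^9$ found in [X3] for each stable rank one grading of $E_8$ reflects the rank $8$ of the principal block.

Now let $m=2l\ge4$. Let $V=\bigoplus_{i\in\mathbb Z/m}V_i$ be a quadratic space of dimension at least $3$, with $V_i$ dual to $V_{-i}$. Let $\gamma\in O(V)$ act by $\zeta^i$ on $V_i$, and let $\theta$ be conjugation by $\gamma$ on $G=\mathrm{Spin}(V)$. These are the type I gradings. A sheaf is *genuine* if the generator $z$ of $\ker(G\to SO(V))$ acts by $-1$. The non-genuine character sheaves are those of $SO(V)$.

For $a\in\mathbb Z$ define a partition of $a(2a-1)$ with $|a|$ parts:
$$\mu(a)=(1,5,\dots,4a-3)\quad(a\ge0),\qquad \mu(a)=(3,7,\dots,4|a|-1)\quad(a<0).$$
Let $U(a,b)$ be the graded quadratic space, with a nilpotent $e$ of degree one, that is the orthogonal sum of

- Jordan blocks of sizes $\mu(a)$ with middle vector in degree $0$, and
- Jordan blocks of sizes $\mu(b)$ with middle vector in degree $l$.

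Let $d(a,b)$ be its dimension vector and $\mathbf 1=(1,\dots,1)$. Put
$$n_+=\lceil l/2\rceil+(-1)^la-b,\qquad n_-=l-n_+ ,$$
and call $(a,b)$ *reduced* if $n_\pm\ge0$.

**Theorem C.** Genuine cuspidal character sheaves exist if and only if $V$ has dimension vector $d(a,b)+r\mathbf 1$ with $(a,b)$ reduced and $r\ge0$. The triple $(a,b,r)$ is then unique.

Suppose $r\ge1$. Let $\mathcal H$ be the Hecke algebra of $G(l,1,r)$ with relations
$$(T_0-1)^{n_+}(T_0+1)^{n_-}=0,\qquad (T_i-1)^2=0\quad(1\le i<r).$$
The genuine cuspidal character sheaves are the simple $G_0$-constituents of $\mathrm{IC}(S,E(\Xi,\rho))$ for $\rho\in\operatorname{Irr}\mathcal H$, where $E(\Xi,\rho)$ is given by (6.2). Different $\rho$ give disjoint sets of sheaves. Each $\rho$ gives exactly

- two sheaves if $\dim V$ is odd;
- four if $\dim V_0$ and $\dim V_l$ are both even;
- one if $\dim V_0$ and $\dim V_l$ are both odd.

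Existence and supports, and the bi-orbital case $r=0$, are covered by [LVX]; we rederive what we need. The new part is the list of local systems.

For each $l$ there are infinitely many reduced pairs. For all but finitely many of them, every graded piece of $U(a,b)$ is nonzero. Then $r$ is less than the rank $\min_i\dim V_i$ of the grading, so the sheaves do not have full support and lie outside the setting of [VX2].

For non-stable exceptional gradings, Theorem A reduces the problem to listing simple sheaves when $\dim\mathfrak c=1$. We do not tabulate those.

## 2. Results used

Here $K=G_0$. A monodromic sheaf is anti-orbital if and only if its singular support lies in $\mathfrak g_1\times\mathfrak g_{-1}^{\rm nil}$; we then call the singular support *nilpotent*. Fourier transform preserves characteristic cycles of monodromic sheaves [Bry].

Let $\chi$ be cuspidal and $\mathcal O=G_0x$. Facts (F1) and (F2) are from [LTVX]: Theorems A and B, the adjunction formula, and §§1–2.

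**(F1)** The local system $\chi$ on $\mathcal O$ is clean, and $\dim\mathfrak c=\dim\mathfrak g_1-\dim\mathfrak g_0$. In particular, bi-orbital cuspidal sheaves exist only if $\dim\mathfrak g_1=\dim\mathfrak g_0$. Character sheaves have locally constant cohomology on $S$. Simple orbital and anti-orbital sheaves are equivariant for the scaling action $y\mapsto t^2y$.

**(F2)** The nearby cycle sheaf $P_\chi=\lim_{t\to0}\mathrm{IC}(t\mathcal O,\chi)$ is projective and injective among orbital sheaves. As $(x,\chi)$ varies, its simple quotients are the simple orbital sheaves with cuspidal Fourier transform.

Let $\dagger$ be the composite of Fourier transform, Verdier duality and the identification of $(G_0,\mathfrak g_{-1})$ with $(G_0,\mathfrak g_1)$ fixed in [LTVX]. Then $P_\chi^\dagger=\mathrm{IC}(S,M_\chi)$ for a local system $M_\chi$. For $C$ simple orbital,
$$\dim\operatorname{Hom}(P_\chi,C[i])=\dim\operatorname{Hom}\big(C^\dagger,\mathrm{IC}(\mathcal O,\chi)[\dim\mathfrak c+i]\big),\tag{2.1}$$
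and both sides vanish for $i\neq0$.

**(F3)** [LY, Lu2]. Let $\xi\in\mathfrak g_0$ be a rational cocharacter. For $j\in\mathbb Z$, let $\mathfrak p_j^+$, $\mathfrak q_j$, $\mathfrak p^-_j$ be the parts of $\mathfrak g_j$ on which $\operatorname{ad}\xi$ has eigenvalues $\ge j$, $=j$, $\le j$ respectively. Then $\mathfrak q=\bigoplus\mathfrak q_j$ is the Lie algebra of a connected reductive group $Q$. *Spiral induction* $\mathrm{Ind}^\pm$ is pull-back followed by proper push-forward along
$$[\mathfrak q_1/Q_0]\leftarrow[\mathfrak p_1^\pm/P_0^\pm]\to[\mathfrak g_1/G_0].$$

Every simple orbital sheaf is a shifted summand of some $\mathrm{Ind}^+\mathcal C$. Here $\mathcal C$ is obtained by restricting a cuspidal local system for $Q$ to the open orbit $Q_0e'\subset\mathfrak q_1$ and extending by zero, and this extension is clean. The datum $(Q,\mathfrak q_*,\mathcal C)$ is unique up to conjugacy. It labels the *block*, whose *rank* is $\dim Z(Q)$.

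There is an $\mathfrak{sl}_2$-triple $(e',2h,f')$ in $\mathfrak q$ with $\xi-h$ central in $\mathfrak q$. Also $Z_{Q_0}(e')^\circ=Z(Q)^\circ$.

**(F4)** (W. Liu; see [LVX, §2.3].) Simple sheaves in a block of rank zero have cuspidal Fourier transform. Every bi-orbital cuspidal sheaf lies in a block of rank zero and has support $\overline{G_0e'}$.

## 3. Reduction to codimension one

Let $\pi:\mathfrak g_1\to\mathfrak g_1/\!/K$ be the quotient map. The following Hartogs-type argument is modelled on Losev's proof that the KZ functor is essentially surjective [Lo].

**Proposition 3.1.** Let $F$ be a monodromic $K$-equivariant perverse sheaf on $\mathfrak g_1$. Let $Y$ be irreducible, with $\pi(\operatorname{supp}F')=Y$ for every nonzero equivariant subsheaf $F'\subset F$. Suppose $SS(F)$ is nilpotent outside $\pi^{-1}(Y')$, where $Y'\subset Y$ is closed of codimension at least $2$. Then $F$ is anti-orbital.

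*Proof.* Put $J=\mathbb C[\mathfrak g_1]^K$ and
$$\Lambda=\{(u,v)\in\mathfrak g_1\times\mathfrak g_{-1}^{\rm nil}:[u,v]=0\}.$$

We first show that $\mathbb C[\Lambda]^K$ is finite over $J$. The space $\mathfrak g_1\oplus\mathfrak g_{-1}$ is the fixed space of $(\zeta^{-1}\theta,\zeta\theta)$ on $\mathfrak g\oplus\mathfrak g$. By Luna's finiteness theorem [Lun], $\mathbb C[\mathfrak g_1\oplus\mathfrak g_{-1}]^{G_0}$ is therefore finite over $\mathbb C[\mathfrak g\oplus\mathfrak g]^G$. A pair $(u,v)\in\Lambda$ lies in a Borel subalgebra, with $v$ in the nilradical. So every $G$-invariant takes the same value at $(u,v)$ and $(u,0)$. Since $\mathbb C[\mathfrak g_1]^{G_0}$ is finite over $J$, the claim follows.

Let $\mathcal M$ be the module of global sections of the regular holonomic $D$-module attached to $F$. Let $\mathcal M_\tau$ be a $K$-isotypic component, and let $f\in J$ vanish on $Y'$. For a $K$-stable good filtration, $\operatorname{gr}\mathcal M[1/f]$ is supported on $\Lambda$. Hilbert's finiteness theorem and the claim show that $\mathcal M_\tau[1/f]$ is finitely generated over $J[1/f]$.

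If $f\in J$ does not vanish identically on $Y$, then $\mathcal M$ has no $f$-power torsion, by the hypothesis on subsheaves. Together with the previous paragraph, this shows that a power of the ideal of $Y$ kills $\mathcal M_\tau$.

Choose a polynomial subalgebra $J_0\subset J$ giving a Noether normalisation of $Y$. Then $\mathcal M_\tau$ is torsion-free over $J_0$, and coherent outside a subset of codimension at least $2$. It embeds in the sections of its double dual on the complement of that subset. These sections form a finitely generated $J_0$-module. Hence $\mathcal M_\tau$ is finitely generated over $J$.

The Euler operator acts locally finitely on $\mathcal M$. So the real parts of its eigenvalues on $\mathcal M_\tau$ are bounded below. A homogeneous $K$-invariant constant coefficient operator of positive order preserves $\mathcal M_\tau$ and lowers these eigenvalues. It therefore acts locally nilpotently on $\mathcal M$. This says that the Fourier transform of $\mathcal M$ has nilpotent support. ∎

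**Proof of Theorem A(2).** Put $F=\mathrm{IC}(S,E)$, which is monodromic because $S$ is a cone. Put $Y=\pi(\mathfrak c)$.

Call $y\in\mathfrak c$ *good* if $y\in\mathfrak c^\circ$, or if $y$ lies on exactly one hyperplane $H$ and has the same centralisers in $G$ and $K$ as $H$. The other points lie in a closed set of codimension at least $2$. Let $Y'$ be the image of that set under the finite map $\mathfrak c\to Y$.

Let $y\in\mathfrak c$ with $\pi(y)\notin Y'$, and put $\mathfrak l=Z_{\mathfrak g}(y)$. Near $y$, the space $\mathfrak l_1$ is a Luna slice. Covectors in $SS(F)$ annihilate the tangent spaces to orbits. So over the slice they lie in $\mathfrak l_{-1}$, and $SS(F)$ agrees there with $SS(F|_{\mathfrak l_1})$.

Choose representatives $y_i=g_i^{-1}y$ for the $W$-orbits in the finite set $\mathfrak c\cap Ky$. A point of $S$ near $y$ is conjugate to $y'+e$ with $y'\in\mathfrak c^\circ$ near $y_i$, for exactly one $i$. By the slice theorem, $S\cap\mathfrak l_1$ is, near $y$, the disjoint union over $i$ of the sets swept out by $g_iZ_K(y_i)(y'+e)$. So, up to shift, $F|_{\mathfrak l_1}$ is locally the direct sum of the $g_i$-translates of
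$$\mathbb C_{\mathfrak c}\boxtimes\mathrm{IC}(Z_K(s)e,E|_A)\quad(y_i\in\mathfrak c^\circ),\qquad \mathbb C_H\boxtimes\mathrm{IC}(S_H,E|_{\widetilde B_H})\quad(y_i\in H).$$

The first sheaf has nilpotent singular support because $E$ has cuspidal type. The second is monodromic in the second variable. So it has nilpotent singular support near $y_i$ exactly when $E|_{\widetilde B_H}$ is admissible. Every $H$ occurs for some $y$, which proves necessity.

Conversely, suppose all these restrictions are admissible. Then $SS(F)$ is nilpotent near every closed orbit over $Y\setminus Y'$. By equivariance it is nilpotent outside $\pi^{-1}(Y')$. Proposition 3.1 applies. ∎

## 4. Proof of Theorem B

We use hyperbolic restriction along spirals, as in the proof of (2.1) in [LTVX], and keep track of weights. We work with mixed Hodge modules [Sa], with coefficients in a large cyclotomic field. Equivariant objects are defined through finite-dimensional approximations of classifying spaces.

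For a graded mixed Hodge structure $H^*$, put
$$\operatorname{Def}H^*=\{w-i:\ H^i\text{ has a nonzero piece of weight }w\}.$$
This set is unchanged by $[2](1)$.

**Lemma 4.1.** Let $Z$ be an algebraic group that surjects with finite kernel onto a torus of dimension $k$. Let $\mathcal G$ be a bounded mixed complex on $BZ$ with $H_Z^*(\mathcal G^\vee)$ finite-dimensional. Then
$$H_Z^{-k-i}(\mathcal G)\cong H^i_Z(\mathcal G^\vee)^*(k).$$
Hence $\operatorname{Def}H_Z^*(\mathcal G)=-k-\operatorname{Def}H^*_Z(\mathcal G^\vee)$.

*Proof.* Taking invariants under the finite kernel, we may assume $Z=(\mathbb C^*)^k$. Consider the Leray spectral sequence of $(\mathbb P^n)^k\to BZ$, whose fibre is $(\mathbb C^{n+1}\setminus0)^k$. For fixed $i$ and large $n$ it gives
$$H^{i+k(2n+1)}((\mathbb P^n)^k,\mathcal G^\vee)=H^i_Z(\mathcal G^\vee)(-k(n+1)),$$
$$H^{-k-i}((\mathbb P^n)^k,\mathcal G)=H_Z^{-k-i}(\mathcal G).$$
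The first equality uses finite-dimensionality. Now apply Poincaré duality on $(\mathbb P^n)^k$. ∎

Apply Fourier transform and replace $\theta$ by $\theta^{-1}$. By (F2), it suffices to treat a simple quotient $C$ of some $P_\chi$. Its projective cover $P_C$ is a summand of $P_\chi$. Let $d$ be maximal with $\nu^d\ne0$ on $P_C$. Choose $\xi$ and $\mathcal C$ as in (F3) such that $C$ occurs in $I^+=\mathrm{Ind}^+\mathcal C$, and put $k=\dim Z(Q)$. We must show that $d=k$.

Place $\chi$ and $\mathcal C$ in degree $0$ and weight $0$. Then $I^+$ and $I^-=\mathrm{Ind}^-\mathcal C$ are pure of weight $0$. Put
$$\mathcal X=\{(t^2y,t):y\in\mathcal O,\ t\in\mathbb C^*\}\overset{j}{\hookrightarrow}\mathfrak g_1\times\mathbb C,\qquad \mathcal J=Rj_*(\chi\boxtimes\mathbb C).$$
By cleanness, $\mathcal J$ is pure of weight $0$ on $t\ne0$. Put $P=\psi_t\mathcal J$, which is a shift of $P_\chi$, and $\mathcal J_0=\mathcal J|_{t=0}$.

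The complex $\mathcal J$ is equivariant for scaling with weights $(2,1)$. So the monodromy of $\psi_t$ is, up to inversion, the square of the scaling monodromy. By (F1) it is unipotent. Its logarithm is a nonzero multiple of $\nu$. Thus the weight filtration of $P$ is the monodromy filtration of $\nu$ centred at $0$, and, after rescaling $\nu$, there is a triangle
$$\mathcal J_0\to P\xrightarrow{\ \nu\ }P(-1)\to.\tag{4.1}$$

**Step 1: $\operatorname{Hom}^*(\mathcal J_0,I^+)$ is finite-dimensional, and its set $\operatorname{Def}$ contains $-d$ and $-d-1$.**

The operator $\nu$ is natural. So the monodromy filtration respects any decomposition of the underlying sheaf of $P$ into indecomposable projectives.

Consider the evaluation map from $P$ onto its largest semisimple $C$-isotypic quotient. It is a morphism of mixed Hodge modules, hence strict for weights. It kills the summands not isomorphic to $P_C$. In $P_C$, step $d$ of the filtration is everything. Step $d-1$ is a proper subobject, so it is killed. The quotient is therefore pure of weight $d$.

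By (F2), $\operatorname{Hom}^*(P,I^+)$ is finite-dimensional, and we have just shown that $-d\in\operatorname{Def}\operatorname{Hom}^*(P,I^+)$. The operator $\nu$ vanishes on simple sheaves, so it acts by zero on this space. The long exact sequence of (4.1) gives the claim.

**Step 2: $\operatorname{Def}\operatorname{Hom}^*(I^-\boxtimes\mathbb C,\mathcal J)\subset\{0,1\}$.**

The pull-back of $\mathcal C$ to $\mathfrak p_1^-$ is invariant under translation by the $\xi$-eigenspaces with eigenvalue $<1$. Their annihilator in $\mathfrak g_{-1}$ has eigenvalues $\le-1$, so it consists of nilpotent elements. Hence the simple constituents of $I^-$ are character sheaves.

By adjunction, the space in question is $\operatorname{Hom}^*(I^-|_{\mathcal X},\chi\boxtimes\mathbb C)$. Decompose $I^-$ by strict support. By (2.1), only constituents that embed in $P_\chi^\dagger$ contribute, and these have support $\overline S$. The part of $I^-$ with strict support $\overline S$ restricts on $S$ to a sum of shifted polarisable variations of Hodge structure.

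Now $[\mathcal X/G_0]=BZ_{G_0}(x)\times\mathbb C^*$, and $Z_{G_0}(x)^\circ$ is unipotent. So our space is $H^*(\mathbb C^*,\mathcal V)$, where $\mathcal V$ is a sum of shifted variations and is pure of weight $0$. By (F1), $\mathcal V$ has trivial monodromy, so it is constant. Finally, $\operatorname{Def}H^*(\mathbb C^*)=\{0,1\}$.

**Step 3: comparison.**

Choose $n>0$ with $2n\xi$ integral. Let $u\in\mathbb C^*$ act on $\mathfrak g_1\times\mathbb C$ by
$$(y,t)\mapsto\big(u^{-2n}\operatorname{Ad}(u^{2n\xi})y,\ u^{-n}t\big).$$
This action commutes with $Q_0$, and $\mathcal J$ is equivariant for it. The fixed, attracting and repelling loci are $\mathfrak q_1\times0$, $\mathfrak p_1^+\times0$ and $\mathfrak p_1^-\times\mathbb C$.

Write $i_\pm$ for the inclusions of the last two loci and $p_\pm$ for their projections to $\mathfrak q_1$. Braden's theorem [Br] gives
$$\mathcal E:=(p_+)_!\,i_+^*\mathcal J\cong(p_-)_*\,i_-^!\mathcal J .$$
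The comparison map is built from adjunctions, so this holds for mixed Hodge modules. Up to powers of $[2](1)$, adjunction gives
$$\operatorname{Hom}^*(\mathcal J_0,I^+)=\operatorname{Hom}^*(\mathcal E,\mathcal C),\qquad \operatorname{Hom}^*(I^-\boxtimes\mathbb C,\mathcal J)=\operatorname{Hom}^*(\mathcal C,\mathcal E).$$

Put $Z=Z_{Q_0}(e')$ and $\mathcal G=\mathcal C_{e'}^\vee\otimes\mathcal E_{e'}$. Since $\mathcal C$ is clean, these two spaces are $H_Z^*(\mathcal G^\vee)$ and $H^*_Z(\mathcal G)$. Lemma 4.1 applies to $Z\to Q/[Q,Q]$. With Steps 1 and 2 it gives
$$\{d-k,\ d+1-k\}\subset\{0,1\}.$$
Hence $d=k$. ∎

## 5. Proof of Theorem A(1)

Let $\dim\mathfrak c=1$. In Steps 1–3 we take $K=G_0$.

**Step 1: existence of a relation.**

Suppose $E$ is irreducible and $\mathrm{IC}(S,E)$ is anti-orbital. Then (2.1) and cleanness give
$$\dim\operatorname{Hom}(E,M_\chi)=\dim E(\chi).\tag{5.1}$$
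The sheaf $P_\chi^\dagger=\mathrm{IC}(S,M_\chi)$ is injective and has no subobject supported on $\overline S\setminus S$. So (5.1) extends to all admissible $E$.

By (5.1), the socle of $M_\chi$ is multiplicity-free and lies over $W\chi$. Representations of $\widetilde B$ split according to the $W$-orbits in $\operatorname{Irr}A$. So $M_\chi$ lies over $W\chi$, and $M_\chi(\chi)\cong\mathbb C[T]/(R)$ for a monic polynomial $R$.

If $\mathbb C[T]/(f)$ is admissible, then (5.1) reads $\deg\gcd(f,R)=\deg f$. Thus $f$ divides $R$. Admissibility is preserved by direct sums and subquotients. Hence the admissible modules are exactly those killed by $R$.

**Step 2: multiplicities.**

The scaling loop is central in $\widetilde B$ and maps to $T^{|W_\chi|}$. So $\nu$ acts on $E(\chi)$ as a nonzero multiple of the logarithm of the unipotent part of $T$.

Let $\lambda$ be a root of $R$. The summand of $P_\chi^\dagger$ given by the generalised $\lambda$-eigenspace is indecomposable and projective, and surjects onto $\mathrm{IC}(S,E_\lambda)$. So it is the projective cover. By Theorem B, $\lambda$ has multiplicity $k_\lambda+1$.

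**Step 3: the degree.**

Put $K_s=Z_K(s)$, $\Omega=N_K(\mathfrak c)/K_s$ and $\mathcal K=\mathrm{IC}(K_se,\chi)$. The stabiliser of $\mathcal K$ in the finite group $\Omega$ is $W_\chi$. The cycle $\Lambda=CC(\mathcal K)$ is supported on pairs of nilpotent elements of $\mathfrak m'_1\times\mathfrak m'_{-1}$.

Put $\mathfrak c^*=Z(\mathfrak m)_{-1}$. This line is complex conjugate to $\mathfrak c$ for the real form of $Z(\mathfrak m)$ spanned by cocharacters. So its nonzero elements have centraliser $M$. Consider the map
$$K\times^{K_s}(\mathbb C\times\mathfrak c^*\times\Lambda)\to\mathbb C\times\mathfrak g_1\times\mathfrak g_{-1},\qquad (g,t,y,u,v)\mapsto\big(t,\ g(ts+u),\ g(y+v)\big).$$
For $t\ne0$, the fibre over $t$ pushes forward to $CC(\mathrm{IC}(t\mathcal O,\chi))$.

The map is finite over the open set where the last coordinate is not nilpotent. This follows by homogeneity from the fact that $K\times^{K_s}(y+(\mathfrak m'_{-1})^{\rm nil})\to\mathfrak g_{-1}$ is a closed embedding for $y\neq0$.

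The characteristic cycle of nearby cycles is the limit of the cycles of the fibres [Gi]. So on this open set, $CC(P_\chi)$ is the push-forward of the fibre over $t=0$. Consequently, on the Luna slice $\mathfrak m_{-1}$ at a nonzero $y\in\mathfrak c^*$, the Fourier transform of $P_\chi$ has characteristic cycle
$$(\text{zero section over }\mathfrak c^*)\times\sum_{w\in\Omega}w\Lambda .$$
On the other hand, on the Luna slice $\mathfrak m_1$ at $s$, the sheaf $P_\chi^\dagger=\mathrm{IC}(S,M_\chi)$ is a shift of
$$\mathbb C_{\mathfrak c}\boxtimes\bigoplus_{w\in\Omega/W_\chi}(w\mathcal K)^{\oplus\deg R}.$$

Each of the two supports contains only one nonzero closed orbit up to scaling. So the two slices correspond under the identification in (F2). That identification and Verdier duality preserve multiplicities in characteristic cycles. Comparing the sums of all multiplicities gives $|\Omega|=\deg R\cdot|\Omega|/|W_\chi|$. Hence $\deg R=|W_\chi|$.

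**Step 4: disconnected $K$.**

Grade $\mathbb C[\widetilde B]$ by $\widetilde B/A\cong\mathbb Z$. Let $\varepsilon\in\mathbb C[A]$ be the sum of the central idempotents of the cuspidal characters. In terms of this grading, $T$ has degree $|W|/|W_\chi|$. So for $K=G_0$, Steps 1 and 3 give the following.

$(*)$ The admissible representations are the modules over a quotient of $\varepsilon\mathbb C[\widetilde B]$, and the part of degrees $0,\dots,|W|-1$ maps isomorphically onto this quotient.

For general $K$, mark the objects for $G_0$ by a superscript $0$. Then $\varepsilon=\varepsilon^0$, and $E$ is admissible if and only if its restriction to the normal subgroup $\widetilde B^0$ is. The ideal in $(*)$ for $\widetilde B^0$ is stable under conjugation by $\widetilde B$. So the quotient of $\varepsilon\mathbb C[\widetilde B]$ by the ideal it generates is a direct sum over the cosets of $\widetilde B^0$.

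Choosing coset representatives with degrees in $[0,|W|/|W^0|)$ proves $(*)$ for $K$. Multiplying on both sides by the idempotent of $\chi$, we see that admissibility is again one relation $R(T)=0$ of degree $|W_\chi|$.

Finally, let $E_\lambda$ be admissible. The simple $G_0$-constituents of $\mathrm{IC}(S,E_\lambda)$ are $K$-conjugate, so they have the same block rank $k_\lambda$. By the connected case, $\mathbb C[T]/(T-\lambda)^j$ is admissible if and only if $\nu^{k_\lambda+1}$ kills it. This means $j\le k_\lambda+1$. ∎

## 6. Proof of Theorem C

Define $\mathrm{Pin}(V)$ with $v^2=1$ for unit vectors $v$. We use the following standard rules.

- Elements supported on orthogonal subspaces commute, unless both are odd, in which case they anticommute.
- The volume element of a nondegenerate $n$-dimensional subspace lifts $-1$ on that subspace, and has square $z^{n(n-1)/2}$.
- For $n$ even, that volume element anticommutes with the odd elements supported on the subspace.

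Let $K\subset\mathrm{Pin}(V)$ be the preimage of the group of graded isometries. Let $\delta_0,\delta_l$ be the determinants on $V_0,V_l$. By Steinberg's theorem $G^\theta$ is connected, so $z\in G_0=\ker\delta_0\cap\ker\delta_l$. With $d_i=\dim V_i$,
$$\dim\mathfrak g_1-\dim\mathfrak g_0=\tfrac12(d_0+d_l)-\tfrac12\sum_{i=0}^{l-1}(d_i-d_{i+1})^2.\tag{6.1}$$
This number increases by one when $\mathbf 1$ is added to the dimension vector.

### 6.1 Dimension vectors

Write dimension vectors as $\sum d_iX^i\in\mathbb Z[X]/(X^m-1)$. For odd $n\in\mathbb Z$ put
$$[n]=\frac{X^{n/2}-X^{-n/2}}{X^{1/2}-X^{-1/2}}.$$
Evaluation at $m$-th roots of unity gives $X^l[n]=[n+2l]-\mathbf 1$ and $[n+4l]=[n]+2\cdot\mathbf 1$. For $i\in\mathbb Z/l$ put
$$\kappa_i=[4i+1]-[4i-3]=X^{2i-1}+X^{2i}+X^{-2i}+X^{1-2i}.$$
These are the dimension vectors of a Jordan block of size two plus its dual. Their sum is $2\cdot\mathbf 1$.

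**Lemma 6.1.**

1. Call two pairs equivalent if their vectors $d(a,b)$ agree modulo $\mathbb Z\mathbf 1$. Each class contains exactly one reduced pair. It is the unique pair of least total dimension in its class.
2. Let $(a,b)$ be reduced, and suppose $d(a,b)+\mathbf 1=d(a',b')+\sum k_i\kappa_i$ with integers $k_i\ge0$. Then $b'=b\pm1$ and $\sum k_i=n_\pm-1$, with the same sign.

*Proof.* Put $c=\lceil l/2\rceil+(-1)^lb$ and write $d[a,c]=d(a,b)$. Then $c-a$ equals $n_-$ for $l$ even and $n_+$ for $l$ odd. So reduced means $a\le c\le a+l$. For both parities of $l$,
$$d[a+1,c]-d[a,c]=[4a+1],\qquad d[a,c+1]-d[a,c]=[4c+1]-\mathbf 1 .$$

Define $\partial d=\sum_{i\in\mathbb Z/l}(d_{2i}-d_{2i+1})Y^i\in\mathbb Z[Y]/(Y^l-1)$. On vectors with $d_i=d_{-i}$, its kernel is $\mathbb Z\mathbf 1$. We have $\partial[4a+1]=Y^a$. Hence $\partial\kappa_i=Y^i-Y^{i-1}$, and the $\kappa_i$ are linearly independent. Up to terms independent of $a$ and $c$,
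$$(Y-1)\,\partial d[a,c]=Y^a+Y^c,\qquad \partial d[a,c]\big|_{Y=1}=a+c .$$

(1) A class is thus determined by $a+c$ and the multiset $\{a,c\}$ modulo $l$. So the classes are the orbits of the group generated by $(a,c)\mapsto(c,a)$ and $(a,c)\mapsto(c-l,a+l)$. The strip $a\le c\le a+l$ is a fundamental domain. For fixed $a+c$, the total dimension is $(c-a-l/2)^2$ plus a constant, which gives minimality.

(2) Evaluating $\partial$ at $Y=1$ gives $a'+c'=a+c$. Put $\kappa(p,q]=[4q+1]-[4p+1]$. This is $\sum_{p<i\le q}\kappa_i$ if $p\le q$, and has nonpositive coefficients in the $\kappa_i$ otherwise. For some $j\ge0$ we have $(a',c')=(a-j,c+j)$ or $(a+j,c-j)$. Correspondingly, $\sum k_i\kappa_i$ equals
$$(1-j)\mathbf 1+\sum_{p=0}^{j-1}\kappa(c+p-l,\ a-p-1]\quad\text{or}\quad(1-j)\mathbf 1+\sum_{p=0}^{j-1}\kappa(a+p,\ c-p-1].$$

Since $\mathbf 1=\frac12\sum\kappa_i$, integrality forces $j$ to be odd. Since $a\le c\le a+l$, none of the nonempty intervals contains an integer congruent to $a$ modulo $l$. So $0\le k_a\le(1-j)/2$, and $j=1$. Then $\sum k_i$ is $l-(c-a)-1$ or $(c-a)-1$ respectively. Translating from $c$ back to $b$ gives the statement. ∎

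### 6.2 Genuine blocks

Let $t\in\mathbb R$ act on $\mathfrak g_{\pm1}$ by $e^{\mp2\pi it}$. Monodromic $G_0$-equivariant complexes are equivariant for $G_0\times\mathbb R$. Let $\tilde\gamma\in K$ lift $\gamma$. The element
$$\Theta=(\tilde\gamma^2,\ 2/m)\in G_0\times\mathbb R$$
is central and acts trivially on $\mathfrak g_{\pm1}$. So it acts on these complexes, compatibly with Fourier transform and spiral induction.

**Lemma 6.2.** Let $F$ be a genuine character sheaf. Then $V$ has dimension vector $d(a',b')+\sum k_i\kappa_i$, where $k_i\ge0$, $\sum k_i=k(F)$, and $\Theta$ acts on $F$ by $(-1)^{b'(b'-1)/2}$.

*Proof.* Take $\xi,Q,\mathcal C$ for the block of the Fourier transform of $F$. Choose signs so that $\xi$ and $h$ act by $j$ on $\mathfrak q_j\subset\mathfrak g_j$, with $e'\in\mathfrak q_{-1}$.

For $u\in\mathbb Q/m\mathbb Z$, let $V^{(u)}$ be the part of $V$ on which the degree minus the $\xi$-eigenvalue is $u$. Then $\mathfrak q$ is the stabiliser of this decomposition:
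$$\mathfrak q=\mathfrak{so}(V^{(0)})\oplus\mathfrak{so}(V^{(l)})\oplus\bigoplus_{\{u,-u\},\ u\ne0,l}\mathfrak{gl}(V^{(u)}).$$
On the cuspidal local system, $z$ acts by $-1$ and $Z(Q)^\circ$ acts trivially.

Consider a factor $GL_n$. The scalar path from $1$ to $e^{2\pi i/n}$ and a path in $SL_n$ with the same ends differ by a generator of $\pi_1GL_n$. This generator is nontrivial in $\pi_1SO(V)$. So a generator of $Z(SL_n)$ acts by $-1$. On a cuspidal local system it acts by a primitive $n$-th root of unity [Lu1]. Hence $n=2$. The same argument excludes a factor $SO_2=GL_1$.

Genuine cuspidal local systems for spin groups exist exactly on the Jordan types $\mu(a')$ [Lu1, LS]. The central element $\xi-h$ vanishes on $V^{(0)}$ and $V^{(l)}$. So the Jordan blocks there are centred in degrees $0$ and $l$. This gives the dimension vector and the rank.

The connected group $\{(\exp(2\pi ith),t)\}$ fixes $e'$. So $\Theta$ acts on $\mathcal C$ as $\tilde\gamma^2\exp(-4\pi ih/m)$. We have $\tilde\gamma=\pm\omega\,t_0\exp(2\pi ih/m)$ with commuting factors, where $t_0\in Z(Q)^\circ$ and $\omega$ is the volume element of $V^{(l)}$. Thus $\Theta$ acts as $\omega^2$. Finally, $\dim V^{(l)}=b'(2b'-1)\equiv b'\pmod 4$. ∎

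The same description holds for genuine blocks on $\mathfrak g_1$. Conversely, if $V=U(a,b)$, then $\xi=h$ gives a genuine block of rank zero.

### 6.3 The stratum

Let $x=s+e$ carry a genuine cuspidal character for $G_0$, and put $U=\ker s$. The nonzero eigenvalues of $s$ fall into $\mu_m$-orbits.

An orbit of multiplicity $n$ contributes $n\mathbf 1$ to the dimension vector, and a factor $\mathfrak{gl}_n^{\,l}$ to $\mathfrak m$. The parts of degree $0$ and $1$ of this factor are the skew and the symmetric $n\times n$ matrices. So in its derived algebra the dimensions in degrees $1$ and $0$ differ by $n-1$. After a central isogeny, a bi-orbital cuspidal sheaf on a product is an external product of such sheaves. Hence (F1) forces $n=1$.

If $\dim U\ge3$, then (F4) and §6.2 give $(U,e)\cong U(a,b)$. If $\dim U\le2$, then $\mathfrak{so}(U)_0=0$ because $x$ is distinguished. In that case $U=U(a,b)$ with $a,b\in\{0,1\}$. These four pairs are reduced, and (6.1) vanishes for them. In all cases $V$ has dimension vector $d(a,b)+r\mathbf 1$.

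We claim that $U(a,b)$, if of dimension at least $3$, has a genuine bi-orbital cuspidal sheaf exactly when $(a,b)$ is reduced.

Suppose $(a,b)$ is reduced. By (F4), $U(a,b)$ has a genuine cuspidal character sheaf. Apply the preceding analysis to it. Minimality in Lemma 6.1(1) forces $r=0$, so the sheaf is bi-orbital and (6.1) vanishes. For a non-reduced pair, Lemma 6.1(1) then shows that (6.1) is positive, and (F1) excludes bi-orbital cuspidal sheaves. This proves the claim.

We have now proved necessity and uniqueness in Theorem C, and existence for $r=0$. From now on let $r\ge1$ and let $(a,b)$ be reduced. Write
$$V=V^1\oplus\dots\oplus V^r\oplus U(a,b),\qquad V^1\oplus\dots\oplus V^r=V^1\otimes\mathbb C^r,$$
where $V^1$ has dimension vector $\mathbf 1$. Let $s_i$ be the copy on $V^i$ of a fixed invertible element of $\mathfrak{so}(V^1)_1$. Such an element is unique up to scaling and graded isometry. Then
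$$\mathfrak c=\Big\{\sum y_is_i\Big\},\qquad\mathfrak c^\circ=\{y_i\ne0,\ y_i^m\ne y_j^m\ (i\neq j)\}.$$
All genuine cuspidal character sheaves come from this one $S$, and $K$ satisfies the hypothesis of §1.2.

### 6.4 The fundamental group

The Jordan blocks of $U$ are pairwise non-isomorphic as graded modules. So $A$ is generated by $z$, the volume elements $\omega_i$ of the $V^i$, and the volume elements $u_1,\dots,u_p$ of the blocks, where $p=|a|+|b|$. We orient all $V^i$ alike. The $\omega_i$ are central in $A$. The $u_j$ are odd and anticommute.

A genuine irreducible representation of $A$ is therefore a simple module $\Xi$ over the Clifford algebra on the $u_j$, together with scalars for the $\omega_i$. There is one $\Xi$ if $p$ is even. There are two if $p$ is odd, and they agree on even elements. So, when $\dim U\geq 3$, the genuine irreducible characters of $\pi_0Z_{\mathrm{Spin}(U)_0}(e)$ are all conjugate under $A$. By §6.3, every genuine irreducible character of $A$ is cuspidal. When $\dim U\le 2$ this holds trivially, since $\mathfrak m'=0$.

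Let $\gamma_i\in K$ lift the isometry that is $\gamma$ on $V^i$ and the identity elsewhere. It is odd. Let $t_i$ be the image of $(1+e_ie_{i+1})/\sqrt2$ under $\mathrm{Spin}(\mathbb C^r)\to\mathrm{Spin}(V)$. Then $\gamma_i$ multiplies $y_i$ by $\zeta$, and $t_i$ swaps $y_i$ and $y_{i+1}$. Together with $A$ these elements generate $\Gamma$, and $W=G(m,1,r)$.

In the Clifford algebra, $\gamma_i$ anticommutes with $\omega_i$ and commutes with the other $\omega_j$. Conjugation by $t_i$ swaps $\omega_i$ and $\omega_{i+1}$. Also $t_i^2=\omega_i^{-1}\omega_{i+1}$.

The group $B=\pi_1(\mathfrak c^\circ/W)$ is the Artin group of type $B_r$ [BMR]. Its generators are $\sigma_0$, around $y_1=0$, and $\sigma_i$, around $y_i=y_{i+1}$.

The $t_i$ satisfy the braid relations of type $A$, and $\gamma_1$ commutes with $t_i$ for $i\ge2$. Moreover $\gamma_1$ commutes with $t_1\gamma_1t_1=\pm\gamma_2\omega_1\omega_2$. So $\sigma_0\mapsto\gamma_1$, $\sigma_i\mapsto t_i$ defines a homomorphism $B\to\Gamma$, and hence a splitting
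$$\widetilde B=A\rtimes B .$$

Fix $\iota$ with $\iota^2=(-1)^l$, and let every $\omega_i$ act on $\Xi$ by $\iota$. The group $B$ permutes the genuine characters of $\langle z,\omega_1,\dots,\omega_r\rangle$ transitively. The stabiliser of the chosen character is the preimage $B_1$ of $G(l,1,r)$. The image of $B_1$ in $\Gamma$ consists of even elements supported on $U^\perp$, so it commutes with the $u_j$. By Clifford theory, the genuine irreducible representations of $\widetilde B$ are, without repetition,
$$E(\Xi,\rho)=\operatorname{Ind}_{A\rtimes B_1}^{A\rtimes B}(\Xi\otimes\rho),\qquad\rho\in\operatorname{Irr}B_1 .\tag{6.2}$$

The group $B_1=\pi_1(\mathfrak c^\circ/G(l,1,r))$ surjects onto the braid group of $G(l,1,r)$. The kernel is normally generated by the loops around the hyperplanes $y_i=\zeta^ny_j$ with $n$ odd. Through this surjection we regard $\mathcal H$-modules as representations of $B_1$, with $T_0=\sigma_0^2$ and $T_i=\sigma_i$.

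### 6.5 The relations

Every hyperplane is $W$-conjugate to $y_1=0$ or to $y_1=y_2$.

**The hyperplane $y_1=0$.** The local Lie algebra is $\mathfrak{so}(V^1\oplus U)$. The element $\gamma_1^2$ centralises $A$, while $\gamma_1$ moves every genuine $\chi$. So $W_{H,\chi}=\mu_l$, and we may take $T=\sigma_0^2$. By Theorem A(1), admissibility is one relation $R(\sigma_0^2)=0$ of degree $l$.

Let $\lambda$ be a root of $R$. By Lemmas 6.2 and 6.1(2), the corresponding block has $b'=b\pm1$ and rank $n_\pm-1$. So $\lambda$ has multiplicity $n_\pm$.

To find $\lambda$, we compute $\Theta$ for $V^1\oplus U$ on the stalk at $s_1+e$. Let $2h$ be the neutral element of a graded $\mathfrak{sl}_2$-triple for $e$ in $\mathfrak{so}(U)$. Using $\exp(2\pi ith)$ to undo the rotation of $e$, we see that $\Theta$ acts as
$$\sigma_0^2\cdot\gamma_1^{-2}\,\tilde\gamma^2\exp(-4\pi ih/m).$$

Now $\tilde\gamma=\pm\gamma_1\omega\exp(2\pi ih/m)$, where $\omega$ is the volume element of the blocks centred at $l$. These blocks have total dimension congruent to $b$ modulo $4$. Since $\gamma_1$ is odd,
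$$(\gamma_1\omega)^2=\gamma_1^2\,z^{\,b+b(b-1)/2}.$$
So $\Theta$ acts by $(-1)^{b(b+1)/2}\lambda$. Lemma 6.2 gives
$$\lambda=(-1)^{b(b+1)/2+b'(b'-1)/2}=\pm1\qquad\text{for }b'=b\pm1 .$$
Thus $R$ divides $(T-1)^{n_+}(T+1)^{n_-}$. Both polynomials have degree $l$, so they are equal.

**The hyperplane $y_1=y_2$.** The local space is $\mathbb C^2\oplus\mathfrak{so}(U)_1$, where $\mathbb C^2$ is the space of traceless symmetric $2\times2$ matrices. Over the identity component of $Z_K(H)$, the sheaf is a sum of external products with bi-orbital second factor. So only the first factor matters.

The first factor is that of the symmetric pair $(SL_2,SO_2)$. The group $SO_2=\mathbb C^*$ acts with weights $\pm2$ on coordinates $v,w$, and its element $-1$ is $t_1^2$. The element $\sigma_1$ is a loop around one coordinate axis.

There are five simple orbital sheaves on the dual plane: the skyscraper at $0$, the constant sheaves on the two axes, and the quadratic Kummer sheaves on the two axes. The Fourier transforms with full support are the constant sheaf, on which $t_1^2=1$, and the sheaves given by $v^{1/2}$ and $w^{1/2}$, on which $t_1^2=-1$. By Theorem A(1), both relations have degree two. So they are
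$$(\sigma_1-1)^2=0\ \text{ where }t_1^2=1,\qquad \sigma_1^2=1\ \text{ where }t_1^2=-1 .$$

**Conclusion.** These relations hold on $E(\Xi,\rho)$ if and only if all their $B$-conjugates hold on the subspace $\Xi\otimes\rho$. For the hyperplane $y_i=\zeta^ny_j$, the conjugate of $t_1^2$ acts there by $(-1)^n$. So the relations for $n$ odd say that $\rho$ factors through the braid group of $G(l,1,r)$. The remaining relations are those of $\mathcal H$.

By Theorem A(2), $E(\Xi,\rho)$ is admissible exactly when $\rho\in\operatorname{Irr}\mathcal H$. This also proves existence in Theorem C for $r\ge1$.

### 6.6 Restriction to $G_0$

The genuine cuspidal character sheaves are the simple $G_0$-constituents of the simple $K$-equivariant sheaves $F=\mathrm{IC}(S,E(\Xi,\rho))$ with $\rho\in\operatorname{Irr}\mathcal H$. Two such $F$ share a constituent if and only if they differ by a character of $K/G_0\cong(\mathbb Z/2)^2$. Also
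$$\operatorname{End}_{G_0}(F)=\bigoplus_\psi\operatorname{Hom}_K(F,F\otimes\psi),$$
where $\psi$ runs over the characters of $K/G_0$.

The parity character $\delta=\delta_0\delta_l$ is trivial on $B_1$ and on the $\omega_i$, and is $-1$ on each $u_j$. So twisting by $\delta$ preserves $\rho$. It exchanges the two modules $\Xi$ when $p$ is odd.

The character $\delta_0$ is trivial on $B$ and is $-1$ on each $\omega_i$. The central element $(\sigma_0\cdots\sigma_{r-1})^r$ of $B$ maps to the scalar $\zeta\in W$, so conjugation by it restores the signs of all the $\omega_i$. Hence twisting by $\delta_0$ also preserves $\rho$. Different $\rho$ therefore give disjoint sets of sheaves.

Note that $p\equiv\dim V\pmod 2$. If $\dim V$ is odd, the two sheaves $F$ attached to $\rho$ form one orbit under twisting, with stabiliser of order two. They give two character sheaves.

If $\dim V$ is even, then $F$ is fixed by all four twists. So $\operatorname{End}_{G_0}(F)$ is a twisted group algebra of $(\mathbb Z/2)^2$. The volume element $\omega_V$ of $V$ acts trivially on $\mathfrak g_1$, and its action on $F$ is an isomorphism $F\cong F\otimes\delta$. Any isomorphism $\varphi:F\cong F\otimes\delta_0$ satisfies
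$$\varphi\,\omega_V=\delta_0(\omega_V)\,\omega_V\varphi=(-1)^{\dim V_0}\,\omega_V\varphi .$$
So the algebra is $\mathbb C^4$ if $\dim V_0$ is even, and $M_2(\mathbb C)$ if $\dim V_0$ is odd. These cases give four character sheaves and one, respectively. ∎
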